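\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,a4wide,booktabs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\shA}{\mathcal{A}}
\newcommand{\shF}{\mathcal{F}}
\newcommand{\shT}{\mathcal{T}}
\newcommand{\shV}{\mathcal{V}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Integral homology of real Lagrangians]{The Integral Homology of Real Lagrangians in Calabi--Yau Threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

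\begin{abstract}
We relate the integral cohomology groups of the real Lagrangians in a mirror pair of Calabi--Yau threefolds by an exact sequence, from which the squaring maps on mod $2$ divisor classes can be recovered. For each of Gross's torus fibrations on the quintic we give an explicit presentation of the first homology of the real Lagrangian. We deduce that the $2$-primary conjecture of Arg\"uz and Prince is false: on both the quintic and its mirror, the standard real Lagrangian has first Betti number $28$, and ten flips of the base produce $5$-torsion.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the picture of mirror symmetry proposed by Strominger, Yau and Zaslow \cite{SYZ}, mirror Calabi--Yau threefolds $X$ and $\breve X$ carry dual torus fibrations over a common base $B$. Gross \cite{Gross} built topological models of such fibrations, and Casta\~no-Bernard and Matessi \cite{CBM2} made them Lagrangian. Negation in the fibres is then an anti-symplectic involution \cite{CBMS}. Its fixed loci $L_\RR\subset X$ and $\breve L_\RR\subset\breve X$ are closed $3$-manifolds, the \emph{real Lagrangians} of the two fibrations.

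Their mod $2$ cohomology is understood. It fits into a long exact sequence \cite{CBM}, and Arg\"uz and Prince \cite{AP1} identified the connecting map for $L_\RR$ with
\[
\Sq_{\breve X}\colon H^2(\breve X,\ZZ_2)\lra H^4(\breve X,\ZZ_2),\qquad D\longmapsto D^2 .
\]
For mirror symmetry in characteristic zero one needs integral information. In particular one wants to know when the components of a real Lagrangian are rational homology spheres, as these are candidates for spherical objects. Arg\"uz and Prince conjectured that for all Calabi--Yau complete intersection threefolds in toric Fano varieties, and their crepant resolutions, the groups $H^1(L_\RR,\ZZ)$ and $H^2(L_\RR,\ZZ)$ are $2$-primary \cite[Conjecture~1.3]{AP2}.

In this article we study these integral groups. Our first result applies to any pair of dual fibrations with simply connected total spaces over an integral homology sphere. Throughout, $\ZZ_n=\ZZ/n\ZZ$.

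\begin{theorem}\label{thm:general}
There is an exact sequence
\begin{multline*}
0\lra H^1(\breve L_\RR,\ZZ)\lra H^1(L_\RR,\ZZ)\lra H^2(\breve X,\ZZ_2)\\
\lra H^2(\breve L_\RR,\ZZ)\lra H^2(L_\RR,\ZZ)\lra H^4(X,\ZZ_2).
\end{multline*}
The common first Betti number of $L_\RR$ and $\breve L_\RR$ satisfies
\begin{equation}\label{eq:bound}
b_1\le \dim\ker\Sq_X+\dim\ker\Sq_{\breve X}.
\end{equation}
If equality holds, then there is a finite abelian group $T$ of odd order such that
\[
H_1(L_\RR,\ZZ)\cong\ZZ^{b_1}\oplus\ZZ_2^{\rk\Sq_X}\oplus T,\qquad
H_1(\breve L_\RR,\ZZ)\cong\ZZ^{b_1}\oplus\ZZ_2^{\rk\Sq_{\breve X}}\oplus T .
\]
\end{theorem}

A fibration on the quintic threefold depends on a triangulation $\shT$ of the ten two-dimensional faces of its Newton polytope. Flipping $\shT$ flops the mirror. In Definition~\ref{def:G} we attach to $\shT$ an abelian group $G(\shT)$, given by generators and relations which record how $\shT$ connects lattice points of equal parity.

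\begin{theorem}\label{thm:presentation}
For every $\shT$, the real Lagrangian in the quintic satisfies
\[
H_1(L_\RR,\ZZ)\cong\ZZ_2\oplus G(\shT).
\]
\end{theorem}

The group $G(\shT)$ is small enough to compute by hand. We do this for the standard triangulation $\shT_0$, and for two triangulations $\shT_1$ and $\shT_2$ obtained from it by one and four flips in each face respectively. All three are projective.

\begin{theorem}\label{thm:table}
The real Lagrangians in the quintic and in the corresponding mirror quintic have the following first homology groups.
\[
\begin{array}{ccc}
\toprule
 & H_1(L_\RR,\ZZ) & H_1(\breve L_\RR,\ZZ)\\
\midrule
\shT_0 & \ZZ^{28}\oplus\ZZ_2 & \ZZ^{28}\oplus\ZZ_2^{73}\\[2pt]
\shT_1 & \quad\ZZ^{20}\oplus\ZZ_2\oplus\ZZ_5\quad & \ZZ^{20}\oplus\ZZ_2^{81}\oplus\ZZ_5\\[2pt]
\shT_2 & \ZZ_2^{5} & \ZZ_2^{97}\oplus\ZZ_4^{4}\\
\bottomrule
\end{array}
\]
In particular \cite[Conjecture~1.3]{AP2} is false, and it remains false when restricted to torsion subgroups.
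\end{theorem}

The other integral homology groups follow by Poincar\'e duality. The mod $2$ Betti numbers of $\breve L_\RR$ are invariant under flips \cite[Appendix~A]{AP1}. The table shows that its rational Betti numbers and its torsion are not. In Appendix~\ref{app:real} we show that each of the three manifolds $L_\RR$ is homeomorphic to the real locus of a smooth real quintic. Thus $5$-torsion also occurs for special Lagrangian real loci in the quintic.

The first row of the table is incompatible with \cite[Theorem~1.2]{AP2}, according to which both components of $\breve L_\RR$ are rational homology spheres for the standard fibration. We therefore include two checks. Modulo $2$, the first row recovers the value $h^1(L_\RR,\ZZ_2)=29$ found by computer in \cite{AP1}. Remark~\ref{rem:check} gives a short separate argument that $b_1>0$. The last row shows that the components of $\breve L_\RR$ are rational homology spheres in a different resolution of the mirror.

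We do not obtain a closed formula for $b_1$, or for the odd torsion, of an arbitrary fibration. The inequality \eqref{eq:bound} is an equality for $\shT_0$ and $\shT_1$, and is strict for $\shT_2$.

\subsection*{Related works}
Matessi \cite{Matessi} extended the mod $2$ results of \cite{CBM,AP1} to real structures twisted by a section. Matessi and Renaudineau \cite{MR} related them to patchworking and to the spectral sequence of Renaudineau and Shaw \cite{RS}. The proof of Theorem~\ref{thm:general} uses the incidence matrix of the Fano plane. This device is classical, and Perlis \cite{Perlis} used it to compare the class groups of arithmetically equivalent fields of degree seven. The bipartite graph in \S\ref{sec:quintic} is a lift of the one used by Haase and Zharkov \cite{HZ}. Subcomplexes defined by parity conditions also govern the integral cohomology of real toric manifolds, see \cite{CaiChoi}.

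\section{From affine manifolds to real Lagrangians}\label{sec:background}

Let $B$ be a three-dimensional integral affine manifold with simple singularities, with discriminant graph $\Delta$. Let $j\colon B_0=B\setminus\Delta\to B$ be the inclusion, and let $\Lambda$ and $\breve\Lambda$ be the local systems of integral tangent and cotangent vectors. We write $f\colon X\to B$ and $\breve f\colon\breve X\to B$ for Gross's compactifications of $T^\star B_0/\breve\Lambda$ and $TB_0/\Lambda$. We assume that $B$ is an integral homology sphere and that $X$ and $\breve X$ are simply connected. Every statement in this section has a mirror version, in which $X$ and $\breve X$ are exchanged.

Put $V=\breve\Lambda/2\breve\Lambda$ and $\breve V=\Lambda/2\Lambda$. These are dual local systems with stalk $\ZZ_2^3$. The restriction $\pi\colon L_\RR\to B$ of $f$ is a covering branched along $\Delta$, which over $B_0$ is the total space of $V$. The zero section is one of its components \cite{CBM,AP1}. Since $\pi^{-1}(\Delta)$ is a graph in a $3$-manifold, it does not separate locally. Hence $\pi_\star\ZZ=j_\star(\ZZ^V)$, and an orientation of $B$ induces one of $L_\RR$. As $\pi$ is finite, we have
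\[
H^i(B,\pi_\star\ZZ)=H^i(L_\RR,\ZZ),\qquad H^2(L_\RR,\ZZ)\cong H_1(L_\RR,\ZZ).
\]

Set $\shV=j_\star V$ and $\breve\shV=j_\star\breve V$. The fibrations are $\ZZ_2$-simple, so $\shV\cong R^2f_\star\ZZ_2\cong R^1\breve f_\star\ZZ_2$. The Leray spectral sequences give
\begin{equation}\label{eq:leray}
H^0(B,\shV)=0,\qquad H^1(B,\shV)\cong H^2(\breve X,\ZZ_2),\qquad H^2(B,\shV)\cong H^4(X,\ZZ_2),
\end{equation}
see \cite{CBM} and \cite[\S4]{AP1}. Write $1_v$ for the indicator function of $v\in V$, and let $\shF$ be the quotient of $\pi_\star\ZZ_2$ by the constants and by $1_0$.

\begin{theorem}[\cite{CBM}, {\cite[\S4]{AP1}}]\label{thm:AP}
There is an exact sequence
\begin{equation}\label{eq:mod2}
0\lra\breve\shV\lra\shF\lra\shV\lra0,
\end{equation}
in which $\breve\shV$ is included as the linear functions and $1_v$ maps to $v$. Its connecting map $H^1(B,\shV)\to H^2(B,\breve\shV)$ is $\Sq_{\breve X}$. Consequently
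\begin{equation}\label{eq:h1}
h^1(L_\RR,\ZZ_2)=h^2(X,\ZZ_2)+\dim\ker\Sq_{\breve X}.
\end{equation}
\end{theorem}

\section{The real Lagrangian in the quintic as a multi-section}\label{sec:quintic}

We index coordinates by $I=\ZZ_5$. In a formula, the letters $a,b,c,d,e$ always denote distinct elements of $I$. Let
\[
P=\Big\{p\in\RR_{\ge0}^I:\sum p_i=5\Big\},\qquad o=(1,1,1,1,1),\qquad B=\partial P .
\]
We write $F_i=\{p_i=0\}$ for the facets of $P$, and $P_i$ for the vertex with $p_i=5$. Let $S$ be the union of the ten triangles $\Theta_{abc}=F_d\cap F_e$.

Let $\shT$ be a triangulation of $S$ whose vertices are all its lattice points. The graph $\Delta\subset S$ joins the barycentre of each triangle of $\shT$ to the midpoints of its sides. Thus $S\setminus\Delta$ has one component $S_p$ for each lattice point $p\in S$. Thicken the sets $S_p$ to disjoint contractible open sets $U_p\subset B_0$. We arrange that $U_p$ meets the interior of $F_i$ exactly when $p_i=0$, and then in a contractible set. The affine structure is the usual one on the open facets, and on $U_p$ it is given by projection along $p-o$, see \cite[\S19.3]{GHJ}.

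We call $\shT$ \emph{projective} if it is the restriction of a regular triangulation of $P$ which uses all lattice points. In that case $X$ is the quintic and $\breve X$ is a crepant resolution of its mirror, see \cite[Theorem~0.2 and \S4]{Gross} and \cite[Appendix~A]{AP1}. We only need the following consequences:
\begin{equation}\label{eq:quintic}
h^2(X,\ZZ_2)=h^4(X,\ZZ_2)=1,\qquad \Sq_X\ne0,\qquad h^2(\breve X,\ZZ_2)=101.
\end{equation}

Let $E$ be the group of subsets of $I$ of even size, under symmetric difference. We abbreviate $\{a,b\}$ to $ab$, and put $\rho_i=I\setminus\{i\}$. For $s\in E$ and $p\in\ZZ^I$, put
\[
s(p)=\sum_{i\in s}p_i \bmod 2 .
\]
This identifies $E$ with the mod $2$ covectors on the affine span of $P$. Since $s(o)=0$, the sheets of $L_\RR$ are as follows.
\begin{itemize}
\item The sheets over $U_p$ are the pairs $(p,s)$ with $s(p)=0$.
\item The sheets over the interior of $F_i$ are the pairs $(i,[s])$ with $[s]\in E/\langle\rho_i\rangle$.
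\item If $p_i=0$, then $(p,s)$ continues to $(i,[s])$.
\end{itemize}
In particular, the eight sheets over a lattice point $p\in\Theta_{abc}$ are $\varnothing$ and $de$, together with one pair for each corner of the triangle. For the corner $a$ this pair is
\begin{equation}\label{eq:sheets}
ad,\ ae\quad\text{if $p_a$ is even},\qquad\qquad bc,\ \rho_a\quad\text{if $p_a$ is odd}.
\end{equation}

\begin{definition}
Let $A$ be an abelian group. Consider families $w_{de}(p,s)\in A$, indexed by a sheet $(p,s)$ and an ordered pair $d,e$ with $p_d=p_e=0$. We let $Z(A)$ be the group of families with the following properties.
\begin{enumerate}
\item[(C0)] On each sheet $w_{ed}=-w_{de}$, and $w_{cd}+w_{de}=w_{ce}$ whenever these terms are defined.
\item[(C1)] If $pq$ is an edge of $\shT$ in $\Theta_{abc}$ and $s(p)=s(q)=0$, then $w_{de}(p,s)=w_{de}(q,s)$.
\item[(C2)] For each corner $a$ of $\Theta_{abc}$, the sum of $w_{de}(p,s)$ over the two sheets \eqref{eq:sheets} does not depend on $p\in\Theta_{abc}$.
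\end{enumerate}
A \emph{coboundary} is a family of the form $w_{de}(p,s)=u(d,[s])-u(e,[s])$.
\end{definition}

\begin{proposition}\label{prop:cochains}
The group $H^1(L_\RR,A)$ is the quotient of $Z(A)$ by the coboundaries, naturally in $A$.
\end{proposition}

\begin{proof}
The sheets listed above form a good cover of $\pi^{-1}(B_0)$ with no triple intersections. Its nerve is the bipartite graph in which $(p,s)$ is joined to $(i,[s])$ whenever $p_i=0$. A $1$-cochain on this graph, taken modulo coboundaries of the vertices $(p,s)$, is the same as a family satisfying (C0). Here $w_{de}(p,s)$ is its sum along the path from $(d,[s])$ to $(e,[s])$ through $(p,s)$.

The group $H^1(L_\RR,A)$ consists of the classes on $\pi^{-1}(B_0)$ which vanish on the meridians of the edges of $\pi^{-1}(\Delta)$. An edge of $\Delta$ is dual to an edge $pq$ of $\shT$ in some $\Theta_{abc}$. Its meridian passes in turn through $F_d$, $U_p$, $F_e$ and $U_q$. Consider the lift which passes through $(p,s)$.

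If $s(q)=0$, the lift closes up after one turn, and we obtain (C1). If $s(q)=1$, it closes up after two turns, having passed through
\[
(p,s),\quad(q,s+\rho_e),\quad(p,s+de),\quad(q,s+\rho_d).
\]
In this case $s$ and $s+de$ form the pair \eqref{eq:sheets} over $p$ for a corner $a$ with $p_a\not\equiv q_a \bmod 2$, and the other two sheets form the corresponding pair over $q$. The relation says that the sum in (C2) takes the same value at $p$ and $q$. Along edges with $p_a\equiv q_a$ this already follows from (C1). As the triangle is connected, the relations together are equivalent to (C1) and (C2).
\end{proof}

\section{Proof of the Main Theorems}

\subsection{An integral lift of the mod $2$ sequence}

We return to the general setting of \S\ref{sec:background}. Let $\shA$ be the quotient of $\pi_\star\ZZ$ by the constants and by $1_0$, and define $\breve\shA$ similarly. A stalk of $\shA$ over $B_0$ is the rank $6$ lattice of functions $V\setminus\{0\}\to\ZZ$ modulo constants.

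If a permutation changes such a function by a constant, then that constant is zero, as one sees by summing the values. It follows that $\shA=j_\star(\shA|_{B_0})$. Moreover
\begin{equation}\label{eq:A}
H^i(B,\shA)=H^i(L_\RR,\ZZ)\qquad\text{for } i=1,2.
\end{equation}
Indeed $B$ is a homology sphere, and $H^3(B,\ZZ^2)\to H^3(L_\RR,\ZZ)$ is injective because every component of $L_\RR$ has positive degree over $B$.

Define $R\colon\breve\shA\to\shA$ and $\sigma\colon\shA\to\shV$ over $B_0$ by
\[
(R\varphi)(v)=\sum_{\xi\in\breve V,\ \xi(v)=1}\varphi(\xi),\qquad\qquad\sigma(\varphi)=\sum_{v\ne0}\varphi(v)\,v,
\]
and extend them by $j_\star$. These maps are well defined, since $R$ preserves constants and the vectors of $\ZZ_2^3$ sum to zero. Let $\breve R$ and $\breve\sigma$ be the mirror maps.

\begin{lemma}\label{lem:radon}
The composites $\breve RR$ and $R\breve R$ are multiplication by $2$, and the sequence
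\begin{equation}\label{eq:integral}
0\lra\breve\shA\xrightarrow{\ R\ }\shA\xrightarrow{\ \sigma\ }\shV\lra0
\end{equation}
is exact. If $\partial\colon H^1(B,\shV)\to H^2(B,\breve\shA)$ is its connecting map, then $\breve\sigma\circ\partial=\Sq_{\breve X}$.
\end{lemma}

\begin{proof}
We first work in a stalk over $B_0$. For non-zero $\xi,\eta\in\breve V$, the number of $v$ with $\xi(v)=\eta(v)=1$ is $4$ if $\xi=\eta$, and is $2$ otherwise. Hence $\breve RR\varphi=2\varphi+2\sum_{\xi\neq 0}\varphi(\xi)$, which proves the first claim. So $R$ and $\breve R$ are injective, and the product of their indices is $2^6$.

The four points of an affine plane over $\ZZ_2$ sum to zero, so $\sigma R=0$. Since $\sigma$ is onto, $R$ has index at least $8$, and by symmetry so does $\breve R$. Both indices therefore equal $8$, and \eqref{eq:integral} is exact over $B_0$. The functor $j_\star$ is left exact. A local section $v$ of $\shV$ is the image of the local section $1_v$ of $\shA$. So the sequence is exact on $B$.

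Finally, the reduction of $R(1_\xi)$ modulo $2$ is the linear function $\xi=\breve\sigma(1_\xi)$. Hence $\breve\sigma$, reduction modulo $2$, and the identity define a morphism from \eqref{eq:integral} to \eqref{eq:mod2}. The last claim follows from Theorem~\ref{thm:AP}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The stated sequence is the long exact sequence of \eqref{eq:integral}, rewritten using \eqref{eq:leray} and \eqref{eq:A}. By Lemma~\ref{lem:radon}, the map $R$ is invertible once $2$ is inverted. So the two Lagrangians have the same $b_1$, and the same odd torsion $T$ in $H^2$.

The endomorphism $R\breve R=2$ of $H^1(L_\RR,\ZZ)\cong\ZZ^{b_1}$ has index $2^{b_1}$. On $H^1$ the cokernels of $R$ and $\breve R$ are $\ker\partial$ and $\ker\breve\partial$. Therefore
\[
b_1=\dim\ker\partial+\dim\ker\breve\partial .
\]
Lemma~\ref{lem:radon} gives $\ker\partial\subseteq\ker\Sq_{\breve X}$ and $\ker\breve\partial\subseteq\ker\Sq_X$. This proves \eqref{eq:bound}.

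Suppose that equality holds, so that both inclusions are equalities. From now on $R$ and $\breve R$ act on $H^2$. The map $\breve\sigma$ is injective on $\im\partial=\ker R$, and it vanishes on $\im\breve R$. Together with the mirror statement this gives
\[
\ker R\cap\im\breve R=0,\qquad\ker\breve R\cap\im R=0 .
\]
Let $x\in H^2(\breve L_\RR,\ZZ)$ satisfy $2^mx=(\breve RR)^mx=0$. These two identities allow us to remove factors from the left, one at a time, until we reach $Rx=0$. Conversely $\ker R$ is killed by $2$. So the $2$-primary torsion of $H^2(\breve L_\RR,\ZZ)$ is
\[
\ker R\cong H^2(\breve X,\ZZ_2)/\ker\Sq_{\breve X}.
\]
The argument for $L_\RR$ is the same, and Poincar\'e duality completes the proof.
\end{proof}

\subsection{A presentation of the first homology}

We use the notation of \S\ref{sec:quintic}.

\begin{definition}\label{def:G}
The abelian group $G(\shT)$ has a generator $g^a_{de}(p)$ for all distinct $a,d,e$ and every lattice point $p\in F_d\cap F_e$. The relations are the following.
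\begin{enumerate}
\item[(R1)] $g^a_{ed}(p)=(-1)^{p_a}g^a_{de}(p)$, and $g^a_{de}(p)=0$ if $p$ is a vertex of $P$.
\item[(R2)] $g^a_{de}(p)=g^a_{de}(q)$ if $pq$ is an edge of $\shT$ in $F_d\cap F_e$ and $p_a\equiv q_a \bmod 2$.
\item[(R3)] $g^a_{de}(p)=g^b_{ce}(p)-g^b_{cd}(p)$ if $p$ is interior to the edge $P_aP_b$ and $p_a$ is odd.
\end{enumerate}
\end{definition}

Let $Z'(A)\subset Z(A)$ consist of the families which vanish at the five vertices of $P$. Let $Z''(A)\subset Z(A)$ consist of those of the form
\begin{equation}\label{eq:W}
w_{de}(p,s)=W_s(d)-W_s(e)
\end{equation}
for some functions $W_s\colon I\to A$. All coboundaries lie in $Z''(A)$.

\begin{lemma}\label{lem:split}
We have $Z(A)=Z'(A)\oplus Z''(A)$.
\end{lemma}

\begin{proof}
Let $w\in Z(A)$ and $s\in E$. The sheet $(P_k,s)$ exists exactly when $k\notin s$. If $k,l\notin s$, then $s$ vanishes at all lattice points of the edge $P_kP_l$. So by (C1) the value $w_{de}(P_k,s)$ does not depend on the choice of $k\notin s\cup\{d,e\}$.

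These values are the differences of a function $W_s$. For $s=\rho_k$ this is (C0) at $P_k$. For $s=\varnothing$, every triple of indices misses some $k$, so (C0) applies to it. For $s=ab$, every triple containing $a$ misses some $k\notin s$, and we may define $W_s$ by the differences from $a$.

The family \eqref{eq:W} satisfies (C0) and (C1). It also satisfies (C2), because $w$ satisfies (C2) at $P_a$ and $P_b$. It agrees with $w$ at the vertices, so $Z=Z'+Z''$.

For any sheet $(p,s)$ the sum $\sum_{k\notin s}p_k$ is odd, so $p_k\ne0$ for some $k\notin s$. Thus each value $w_{de}(p,s)$ of a family \eqref{eq:W} is also attained at a vertex $P_k$. Hence $Z'\cap Z''=0$.
\end{proof}

\begin{lemma}\label{lem:core}
The quotient of $Z''(A)$ by the coboundaries is $\Hom(\ZZ_2,A)$.
\end{lemma}

\begin{proof}
Divide the boundary of the cube $[0,1]^I$ by the antipodal map. This gives a cell structure on $\RR\PP^4$ with vertex set $E$, whose edges join $s$ to $s+\rho_i$. Let $K$ be the complement of the open star of $\varnothing$. It is homotopy equivalent to $\RR\PP^4$ minus a point, so $H^1(K,A)=\Hom(\ZZ_2,A)$.

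To functions $W_s$ we associate the $1$-cochain on $K$ given by
\[
D(s,s+\rho_i)=W_s(i)-W_{s+\rho_i}(i).
\]
Every $1$-cochain arises in this way. The squares of $K$ have consecutive vertices $ad,\rho_a,ae,bc$. Condition (C2) for \eqref{eq:W} says exactly that $D$ sums to zero around each of them.

The family \eqref{eq:W} determines each $W_s$ up to a constant, apart from the values $W_{\rho_i}(i)$, which occur neither in $w$ nor in $D$. Changing the constants changes $D$ by an arbitrary coboundary of $K$. We thus obtain a surjection $Z''(A)\to H^1(K,A)$.

A family lies in its kernel if and only if the $W_s$ can be chosen with $D=0$. After setting $W_{\rho_i}(i)=W_\varnothing(i)$, this says that $W_s(i)$ depends only on $(i,[s])$. In other words, $w$ is a coboundary.
\end{proof}

\begin{lemma}\label{lem:G}
We have $Z'(A)\cong\Hom(G(\shT),A)$.
\end{lemma}

\begin{proof}
Let $w\in Z'(A)$. By (C1), $w_{de}$ vanishes on the sheets $\varnothing$ and $de$ over all of $\Theta_{abc}$. The sums in (C2) also vanish. So $w$ is described by elements $g^a_{de}(p)\in A$, where
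\[
g^a_{de}(p)=
\begin{cases}
w_{de}(p,ad)=-w_{de}(p,ae)&\text{if $p_a$ is even},\\
w_{de}(p,bc)=-w_{de}(p,\rho_a)&\text{if $p_a$ is odd}.
\end{cases}
\]
Conversely, any $w$ of this shape satisfies (C2). Its antisymmetry and its vanishing at the vertices are equivalent to (R1), and (C1) is equivalent to (R2).

It remains to consider the three-term identity in (C0) at a point $p$ interior to an edge $P_aP_b$. We may assume that $p_a$ is odd, so that the sheets over $p$ are the sets $s$ with $a\notin s$. If also $b\notin s$, then all three terms vanish, by (C1) along the edge. On the sheet $bc$ the identity reads
\[
g^b_{cd}(p)+g^a_{de}(p)=g^b_{ce}(p),
\]
which is (R3). The sheets $bd$ and $be$ give the other instances of (R3). On the last sheet $\rho_a$ the identity is the sum of these three relations, taken cyclically in $c,d,e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:presentation}]
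Proposition~\ref{prop:cochains} and Lemmas \ref{lem:split}--\ref{lem:G} give
\[
\Hom(H_1(L_\RR,\ZZ),A)=H^1(L_\RR,A)\cong\Hom(\ZZ_2\oplus G(\shT),A),
\]
naturally in $A$. The theorem follows from the Yoneda lemma.
\end{proof}

\subsection{Three triangulations}

The standard triangulation $\shT_0$ cuts each $\Theta_{abc}$ along all lines on which a coordinate is an integer. Every three-element subset of $I=\ZZ_5$ has the form $\{m,m+\epsilon,m-\epsilon\}$ for a unique $m\in I$ and $\epsilon\in\{1,2\}$. We call $m$ the \emph{apex} of the corresponding triangle, and use the coordinates $(p_m,p_{m+\epsilon},p_{m-\epsilon})$ on it.

\begin{definition}
The triangulation $\shT_1$ is obtained from $\shT_0$ by flipping, in each of the ten triangles, the edge from $(2,2,1)$ to $(2,1,2)$. The triangulation $\shT_2$ is obtained from $\shT_0$ by flipping, in each triangle, the four edges of the two paths
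\[
(0,3,2),\ (1,3,1),\ (2,2,1)\qquad\text{and}\qquad(0,2,3),\ (1,1,3),\ (2,1,2).
\]
\end{definition}

These triangulations are projective by Lemma~\ref{lem:projective}. The effect of a flip on (R2) is easy to describe. Suppose that we flip an edge contained in the row $p_a=k$. For the corner $a$, this cuts row $k$ in two and joins rows $k-1$ and $k+1$. For the corners $b$ and $c$ nothing changes, since $p_b$ and $p_c$ change parity along both the old edge and the new one.

\begin{proposition}\label{prop:groups}
We have $G(\shT_0)\cong\ZZ^{28}$, $G(\shT_1)\cong\ZZ^{20}\oplus\ZZ_5$ and $G(\shT_2)\cong\ZZ_2^4$.
\end{proposition}

\begin{proof}
We compute $\Hom(G(\shT_i),A)$, naturally in $A$. In all three cases, (R2) identifies each generator with one at a boundary point of its triangle. For $r\in\{1,3\}$ let $x^r_{ab}(c)\in A$ be the image of $g^b_{de}(p)$, where $p_a=r$ and $p_b=5-r$. The generator $g^c_{de}$ vanishes along the edge $P_aP_b$, by (R1) and (R2). So by (R3) a homomorphism is determined by the values $x^r_{ab}(c)$, and the only constraints on them come from (R2).

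\smallskip
\emph{The triangulation $\shT_0$.} Here (R2) says that $g^a_{de}$ is constant on each row $p_a=k$. It vanishes on the rows $k=0$ and $k=5$. Comparing the two ends of the rows $p_a=r$ and $p_b=5-r$, we find that the constraints on each of $x=x^1$ and $x=x^3$ are
\begin{align}
x_{ab}(d)-x_{ab}(e)&=x_{ac}(d)-x_{ac}(e),\label{eq:odd}\\
x_{ab}(c)&=x_{cb}(a).\label{eq:even}
\end{align}
For fixed $a$, the common value in \eqref{eq:odd} defines a $1$-cocycle on the tetrahedron with vertex set $I\setminus\{a\}$, and this cocycle is exact. Hence \eqref{eq:odd} holds if and only if we can write
\[
x_{ab}(c)=\alpha_{ac}-\beta_{ab}.
\]
The pair $(\alpha,\beta)$ is unique up to adding an element $\eta_a$ to all $\alpha_{ac}$ and $\beta_{ab}$, for each $a$. Equation \eqref{eq:even} becomes
\begin{equation}\label{eq:ab}
\alpha_{ac}-\alpha_{ca}=\beta_{ab}-\beta_{cb}.
\end{equation}
The left side therefore sums to zero around every triple of indices, as we see by choosing $b$ outside the triple. So it has the form $\eta_a-\eta_c$, and we can normalise $\alpha$ to be symmetric. Then \eqref{eq:ab} says that $\beta_{ab}$ depends only on $b$. This leaves $10+5$ parameters, modulo a common constant. Each of $x^1$ and $x^3$ thus ranges over $A^{14}$, and $G(\shT_0)\cong\ZZ^{28}$.

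\smallskip
\emph{The triangulation $\shT_1$.} At the apex of each triangle, row $2$ is cut, and rows $1$ and $3$ are joined. So $x^1$ still satisfies \eqref{eq:odd} and \eqref{eq:even}, and ranges over $A^{14}$. The remaining constraints involve only $y=x^3-x^1$, and are as follows.
\begin{itemize}
\item Equation \eqref{eq:odd} holds for $y$, and both of its sides vanish when $a$ is the apex of $\Theta_{abc}$.
\item Equation \eqref{eq:even} holds for $y$ whenever $a+c\ne2b$.
\end{itemize}
Write $y_{ab}(c)=\alpha_{ac}-\beta_{ab}$. The vanishing condition says that $\alpha_{a,a+1}=\alpha_{a,a-1}$ and $\alpha_{a,a+2}=\alpha_{a,a-2}$. There is a unique normalisation with
\[
\alpha_{a,a\pm1}=0,\qquad\alpha_{a,a\pm2}=:v_a .
\]
For fixed $b$, the pairs $\{a,c\}$ for which \eqref{eq:ab} is imposed form the $4$-cycle $b+1$, $b+2$, $b-1$, $b-2$. We can solve for the $\beta_{ab}$, with one free parameter, exactly when the left side of \eqref{eq:ab} sums to zero around this cycle. That is,
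\begin{equation}\label{eq:five}
v_{b+1}+v_{b-1}=v_{b+2}+v_{b-2}\qquad\text{for all } b\in\ZZ_5 .
\end{equation}
Constants are solutions, and we split them off by setting $v_0=0$. The equations for $b=1,4,2$ are then equivalent to $v_4=-v_1$, $v_3=-2v_1$ and $v_2=-3v_1$. Each of the other two equations becomes $5v_1=0$. Hence
\[
\Hom(G(\shT_1),A)\cong A^{14}\oplus A^5\oplus A\oplus\Hom(\ZZ_5,A).
\]

\smallskip
\emph{The triangulation $\shT_2$.} At the apex of a triangle the relations are those of $\shT_0$. At the other two corners, rows $1$ and $3$ are cut, and rows $0$, $2$ and $4$ are joined. So for each of $x=x^1$ and $x=x^3$ we have $x_{ab}(c)=0$ unless $a+c=2b$. By \eqref{eq:even} the surviving values are
\[
z_{b,\epsilon}=x_{b+\epsilon,b}(b-\epsilon)=x_{b-\epsilon,b}(b+\epsilon),\qquad b\in\ZZ_5,\quad\epsilon\in\{1,2\}.
\]
Equation \eqref{eq:odd} is imposed only when $a$ is the apex. With $(b,c,d,e)=(a+\epsilon,a-\epsilon,a+2\epsilon,a-2\epsilon)$ it reads
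\[
z_{a+\epsilon,\epsilon}=-z_{a-\epsilon,\epsilon}.
\]
For each $\epsilon$ these equations form a cycle of length five, so their solutions form $\Hom(\ZZ_2,A)$. There are two values of $\epsilon$ and two values of $r$. Hence $G(\shT_2)\cong\ZZ_2^4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:table}]
The groups $H_1(L_\RR,\ZZ)$ are given by Theorem~\ref{thm:presentation} and Proposition~\ref{prop:groups}. By \eqref{eq:h1} and \eqref{eq:quintic}, the kernel of $\Sq_{\breve X}$ has dimension $28$, $20$ and $4$ in the three cases, while $\Sq_X$ is injective. For $\shT_0$ and $\shT_1$ equality therefore holds in \eqref{eq:bound}, and $\Sq_{\breve X}$ has rank $73$ and $81$ respectively. Theorem~\ref{thm:general} now gives $H_1(\breve L_\RR,\ZZ)$.

For $\shT_2$, put $H=H^2(\breve L_\RR,\ZZ)$. The sequence of Theorem~\ref{thm:general} becomes
\[
0\lra\ZZ_2^{101}\lra H\xrightarrow{\ R\ }\ZZ_2^5\xrightarrow{\ \sigma\ }\ZZ_2 .
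\]
The map $\sigma$ is onto, because $\sigma\breve\partial=\Sq_X\ne0$. So $H$ has order $2^{105}$. It is killed by $4$, since $4x=\breve R(2Rx)=0$. By the mirror version of \eqref{eq:h1} it has $101$ cyclic summands. Hence $H\cong\ZZ_2^{97}\oplus\ZZ_4^4$.
\end{proof}

\begin{remark}\label{rem:check}
For $\shT_0$ one can see directly that $b_1>0$. The sphere $\Sigma=B\cap\{p_0=1\}$ meets $S$ along edges of $\shT_0$, and $\rho_0$ vanishes at all their endpoints. So $\rho_0$ defines a non-zero section of $L_\RR$ over $\Sigma$. Hence the complement $L'$ of the zero section is disconnected over $\Sigma$.

On the other hand, $L'$ is connected over each of the two balls bounded by $\Sigma$. The monodromies around the vertex $P_0$ are transitive on the seven non-zero sheets, by the table in \cite[Example~A.1]{AP1}. The monodromies around the facet $F_0$ are their transposes in suitable bases. They too generate a group of order divisible by $7$, which is therefore transitive. The Mayer--Vietoris sequence gives $b_1(L')\ge1$.
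\end{remark}

\appendix

\section{Triangulations, flips and height functions}

\begin{lemma}\label{lem:projective}
The triangulations $\shT_0$, $\shT_1$ and $\shT_2$ are projective.
\end{lemma}

\begin{proof}
On the lattice points of $P$ we use the heights
\[
h(p)=\tfrac12\sum p_i^2+\delta(p),
\]
where $\delta$ is supported in the interiors of the ten triangles. Consider an edge of $\shT_0$ inside one of these triangles, with endpoints $u,u'$ and opposite vertices $w,w'$. Strict convexity across this edge means positivity of
\[
\kappa=h(w)+h(w')-h(u)-h(u')=1+\delta(w)+\delta(w')-\delta(u)-\delta(u').
\]
Suppose that we flip the diagonals of some rhombi with disjoint interiors. A new diagonal has the negative of the value $\kappa$ of the old one. The value on any other edge changes by adding the old values $\kappa$ of the flipped rhombi of which it is a side.

For $\shT_0$ take $\delta=0$.

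For $\shT_1$ take $\delta=\frac23$ at $(2,2,1)$ and $(2,1,2)$, and zero elsewhere. The edge to be flipped has $\kappa=-\frac13$, the sides of its rhombus have $\kappa=1$, and all other edges have $\kappa\ge\frac13$.

For $\shT_2$ take $\delta=\frac23$ at $(1,3,1)$ and $(1,1,3)$, take $\delta=-\frac12$ at $(1,2,2)$, and zero elsewhere. The four edges to be flipped have $\kappa=-\frac16$, and all others have $\kappa\ge\frac13$. Only two edges are sides of two flipped rhombi. They join $(1,2,2)$ to $(1,3,1)$ and to $(1,1,3)$, and have $\kappa=\frac56$.

In each case all values are positive after the flips, so $h$ induces $\shT_i$ on $S$. A lattice point $p\notin S$ is also a vertex of the subdivision induced by $h$, since $\frac12|q-p|^2+\delta(q)>0=\delta(p)$ for every other lattice point $q$. A small generic perturbation of $h$ gives the required triangulation of $P$.
\end{proof}

\section{Real Lagrangians in real quintics}\label{app:real}

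\begin{proposition}
If $\shT$ is projective, then $L_\RR$ is homeomorphic to the real locus of a smooth real quintic in $\PP^4$.
\end{proposition}

\begin{proof}
By lowering the height of $o$, we obtain a regular triangulation of $P$ which extends $\shT$ and is the cone from $o$ over a triangulation of $B$. Give $o$ the sign $-$ and all other lattice points the sign $+$.

Index the orthants of $\RR\PP^4$ by their sets $s\in E$ of negative coordinates. Let $\phi_s\colon P\to\RR$ be linear on each simplex, with $\phi_s(o)=-1$ and $\phi_s(p)=(-1)^{s(p)}$ for $p\ne o$. By Viro's theorem \cite{Viro} there is a real quintic whose real locus is non-singular and homeomorphic to
\[
Y=\{(y,s)\in P\times E:\phi_s(y)=0\}/\sim,
\]
where $(y,s)\sim(y,s+\rho_i)$ for $y\in F_i$. A small perturbation makes the complex quintic smooth without changing the topology of its real locus.

Radial projection from $o$ maps $\{\phi_s=0\}$ homeomorphically onto $N_s=B\cap\{\phi_s\ge0\}$. On $F_i$ we have $\phi_{s+\rho_i}=-\phi_s$. So $N_s\cap F_i$ and $N_{s+\rho_i}\cap F_i$ are glued in $Y$ to form one copy of $F_i$, which we label $(i,[s])$. Thus $Y$ is obtained from forty tetrahedra by gluing $(d,[s])$ to $(e,[s])$ along $N_s\cap\Theta_{abc}$, for all $s$, $d$ and $e$.

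By the list of sheets in \S\ref{sec:quintic}, the space $L_\RR$ has the same description, with $N_s\cap\Theta_{abc}$ replaced by the closure of
\[
\bigcup_{s(p)=0}S_p\cap\Theta_{abc}.
\]
The two regions differ only in those triangles of $\shT$ on whose vertices $s$ is not constant. There the first region is bounded by the segment between two midpoints, and the second by the broken segment through the barycentre.

Choose a homeomorphism of such a triangle which fixes its boundary and takes the segment to the broken segment. Let the choice depend only on the unordered partition of the vertices defined by $s$. This partition is the same for $s$, $s+\rho_d$ and $s+\rho_e$. We therefore obtain a homeomorphism of the boundary of each tetrahedron, compatible with the gluings. Extending these by coning gives $Y\cong L_\RR$.
\end{proof}

\end{document}
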